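\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rk}{\begin{quote}\footnotesize{\bf Remark} --}{\end{quote}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Jac}{Jac}

\title{Beyond the higher order Weil bounds for the number of points of curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hodge index theorem yields a sequence of upper bounds for the number of points of a genus $g$ curve over $\FF_q$, the Weil bounds of order $1,2,3,\dots$, whose minimum is Oesterl\'e's bound $\W_q(g)$. We lower these bounds. Over a prime field, Weil's constant $2\sqrt p$ can be replaced by $2\sqrt p-1$, up to an additive term $\sqrt p+1$. Over any field, the second order bound can be lowered by about two to three times the best known amount. For non-square $q$, the third order bound can be lowered by $cg/q^{3/2}$. For fixed $q\ge3$ and almost all $g$, we determine the best bound that the zeta function can give: it is $\W_q(g)-g^{\kappa_q+o(1)}$, with an explicit $\kappa_q$. For $q=2$ the gain is at least $cg/\log^3g$ on an explicit set of genera of positive logarithmic density.
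\end{abstract}

\section*{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth, projective, geometrically irreducible curve of genus $g\ge1$ over $\FF_q$. From the Gram matrices of the graphs of iterated Frobenius morphisms, Hallouin and Perret \cite{HP14} obtained a \emph{Weil bound of order $n$} for $N_q(g)$. Order $1$ is Weil's bound, order $2$ is Ihara's \cite{Ih}, and they computed order $3$ explicitly. Order $n$ is the best one on an interval $g_n\le g\le g_{n+1}$, where it equals Oesterl\'e's bound $\W_q(g)$ \cite{HP19,Se}.

Two general refinements rest on the integrality of Frobenius eigenvalues. In order $1$, Serre \cite{Se} replaced $2\sqrt q$ by $\lfloor2\sqrt q\rfloor$. In order $2$, write Ihara's bound as $q+1+\alpha g$, where
\begin{equation}\label{alpha}
\alpha>0,\qquad \alpha^2+\alpha=2q+(q^2-q)/g .
\end{equation}
Hallouin, Moustrou and Perret \cite{HMP} lowered it by
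\begin{equation}\label{hmp}
g\,\frac{\{\alpha\}(1-\{\alpha\})}{2\lceil\alpha\rceil},
\end{equation}
and found numerical improvements in order $3$. For special families and individual pairs $(q,g)$, see \cite{HL} and its references. The last question of \cite{HP14} asks what further geometric or arithmetic constraints would bring. We give answers of both kinds.

Section~\ref{s1} describes the configuration of eigenvalues which would attain $\W_q(g)$.

In Section~\ref{s2} we treat the three explicit bounds of \cite{HP14}. Brill--Noether theory gives, for every prime $p$ and every $g$,
$$N_p(g)\le p+1+(2\sqrt p-1)g+\sqrt p+1$$
(Theorem~\ref{T1}). For instance $N_{97}(50)\le1028$, where the bounds above give $1048$. Next, the theta divisor forces the Frobenius traces of a Jacobian to spread out. This multiplies the gain \eqref{hmp} by a factor of about $2$ to $3$, for every $q$ (Theorem~\ref{T2}). Finally we lower the third order bound by $cg/q^{3/2}$, for every non-square $q$ and every $g$ with $Cq^{3/2}\le g\le g_4$ (Theorem~\ref{T3}).

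In Section~\ref{s3}, $q$ is fixed and the order is large. For $q=2$ we gain $cg/\log^3g$ on a set of genera of logarithmic density greater than $1/2$ (Theorem~\ref{T4}). For $q\ge3$ we solve Oesterl\'e's problem with integrality taken into account. Let $M_q(g)$ be the largest number of points allowed by the Weil polynomial of a $g$-dimensional abelian variety whose formal numbers of places are non-negative. Then, for almost all $g$,
$$N_q(g)\le M_q(g)=\W_q(g)-g^{\kappa_q+o(1)}$$
(Theorem~\ref{T5}), where
\begin{equation}\label{kappa}
\kappa_q=1-\frac{2\sqrt q+2}{3\sqrt q+1}\left(1+(\sqrt q-1)^2\,\frac{\log(1-1/q)}{\log q}\right).
\end{equation}
Thus $\kappa_3\simeq0.293$, $\kappa_4\simeq0.321$, and $\kappa_q\to1/3$ as $q\to\infty$. Most of the work goes into constructing the abelian varieties which show that this exponent is optimal.

We have not been able to remove the exceptional genera from Theorem~\ref{T5}, and we do not lower the Drinfeld--Vl\u adu\c t constant $\sqrt q-1$. Section~\ref{s4} returns to these points.

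\section{The extremal measure}\label{s1}

We put $r=\sqrt q$. Let $A$ be an abelian variety of dimension $g$ over $\FF_q$, with Frobenius eigenvalues $re^{\pm i\vartheta_j}$, $0\le\vartheta_j\le\pi$. The numbers $x_j=2r\cos\vartheta_j$, $1\le j\le g$, are the roots of a monic integer polynomial, the \emph{real Weil polynomial} of $A$. We put $\nu_A=\sum_j(\delta_{e^{i\vartheta_j}}+\delta_{e^{-i\vartheta_j}})$ and define $N_n(A)$ and $B_n(A)$ by
\begin{equation}\label{Nn}
N_n(A)=q^n+1-r^n\int t^n\,d\nu_A=\sum_{e\mid n}eB_e(A).
\end{equation}
The same formula defines $N_n(\mu)$ and $B_n(\mu)$ for a symmetric measure $\mu$ on the unit circle.

\begin{defi}
$A$ is \emph{admissible} if $B_n(A)\ge0$ for all $n$. We let $M_q(g)$ be the maximum of $N_1(A)$ over admissible $A$ of dimension $g$. The \emph{defect} of $A$ is $\Delta=\W_q(g)-N_1(A)$.
\end{defi}

Jacobians are admissible, so $N_q(g)\le M_q(g)$.

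We recall the value of $\W_q(g)$. A real number $N>q+1$ is uniquely written as
$$N-1=r^m\,\frac{r+u}{1+ru},\qquad m\ge2\text{ an integer},\quad 0\le u<1 .$$
Let $\mathfrak b(z)=z^m(z+u)/(1+uz)$. Then $\mathfrak b(1/r)=1/(N-1)$ and $\mathfrak b(e^{i\theta})=e^{i\Phi(\theta)}$, where
$$\Phi(\theta)=(m+1)\theta-2\arg(1+ue^{i\theta}),\qquad \Phi'(\theta)=m+\frac{1-u^2}{|1+ue^{i\theta}|^2}.$$
For $0\le i\le m/2$, define $\theta_i\in(0,\pi]$ by $\Phi(\theta_i)=(2i+1)\pi$, and put $\xi_i=2r\cos\theta_i$. Let
$$K(\theta)=\frac{q-1}{q+1-2r\cos\theta}=\sum_{n\in\ZZ}r^{-|n|}e^{in\theta}.$$
The relation
\begin{equation}\label{oest}
2g-2=N\bigl(K(\theta_0)-1\bigr)
\end{equation}
makes $N$ an increasing function of $g>0$. This function is $\W_q(g)$, and it is the Weil bound of order $m-1$ (\cite[Chapter VI]{Se}, \cite{HP19}). From now on $N$, $m$ and $u$ are attached to $g$ in this way.

The next two lemmas are Oesterl\'e's construction, in the form we need. Let $\sigma$ be the measure giving mass $1/\Phi'(\theta)$ to each solution $e^{i\theta}$ of $\mathfrak b=-1$, and let
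$$\mu=N\bigl(K(\theta_0)-K\bigr)\,\sigma .$$
This is a positive measure, supported on the $e^{\pm i\theta_i}$ with $i\ge1$. Put $k_0=K(\theta_0)$ and $k_j=r^j-r^{-j}$ for $j\ge1$, and
$$e_j=uk_j+(1-u^2)\sum_{i=1}^{j}(-u)^{i-1}k_{j-i}\qquad(j\ge0).$$

\begin{lem}\label{Lmu}
The measure $\mu$ has mass $2g$. We have $N_n(\mu)=N$ for $1\le n<m$, and $N_{m+j}(\mu)=N+Nr^{m+j}e_j$ for $0\le j<m$. If $q\ge3$, then $B_n(\mu)\ge0$ for $n<2m$.
\end{lem}

\begin{proof}
Let $\sigma_n=\int t^nd\sigma$. By partial fractions, $\sum_{n\ge0}\sigma_nz^n=1/(1+\mathfrak b(z))$. So $\sigma_0=1$ and $\sum_{n\ge1}\sigma_nr^{-n}=-1/N$. For $n\ge0$ it follows that
$$\int t^nK\,d\sigma=\sum_{j\in\ZZ}r^{-|n-j|}\sigma_j=r^{-n}-\frac{r^n+r^{-n}}N-\sum_{1\le j<n}\sigma_jk_{n-j}.$$
For $n=0$, this and \eqref{oest} give the mass. For $n\ge1$ it gives $N_n(\mu)=N-Nr^n\sum_{j=1}^n\sigma_jk_{n-j}$. For $1\le j<2m$, the number $-\sigma_j$ is the coefficient of $z^j$ in $\mathfrak b$, whence the formulae.

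For the last claim it suffices to show that $e_j\ge0$, since the proper divisors of $n<2m$ are less than $m$. The sequence $(k_j)_{j\ge1}$ increases, so the alternating sum over $i\le j-1$ is non-negative. This settles odd $j$. For $q\ge3$ we have $k_0\le\frac{r+1}{r-1}\le k_1+k_2\le k_4$. Hence $e_2\ge u^3k_2+(1-u^2)(1-u)k_1\ge0$, and $e_j\ge u(k_j-k_0)\ge0$ for even $j\ge4$.
\end{proof}

Let $\Pi(t)=t^m(t+u)+1+ut$. Put $a_j=\cos\frac{(m-1-2j)\theta_0}2$ and $\Psi(t)=\sum_{j=0}^{m-1}a_jt^j$. The equation $\Pi(e^{i\theta_0})=0$ says that $a_{-1}=a_m=-ua_0$, so that
\begin{equation}\label{Psi}
(t^2-2t\cos\theta_0+1)\,\Psi(t)=a_0\,\Pi(t).
\end{equation}
Since $\theta_0\le\pi/m$, we have $1/m\le a_j\le1$ for $0\le j<m$. Therefore
$$f(\theta):=|\Psi(e^{i\theta})|^2=c_0+2\sum_{n=1}^{m-1}c_n\cos n\theta,\qquad m^{-2}\le c_n\le m .$$

\begin{lem}\label{Ldef}
If $A$ is admissible of dimension $g$ and defect $\Delta$, then
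$$\sum_{j=1}^gf(\vartheta_j)+\sum_{n=1}^{m-1}c_nr^{-n}\bigl(N_n(A)-N_1(A)\bigr)=\Delta\sum_{n=1}^{m-1}c_nr^{-n}\le\frac{m\Delta}{r-1},$$
and all terms on the left are non-negative.
\end{lem}

\begin{proof}
By \eqref{Psi}, $f$ vanishes on the support of $\mu$. Integrate $f$ against $\nu_A-\mu$, and use \eqref{Nn} and Lemma~\ref{Lmu}.
\end{proof}

\section{Bounds of order 1, 2 and 3}\label{s2}

The arguments for orders $1$ and $2$ use the geometry of the curve. The argument for order $3$ is arithmetic.

\subsection{Order 1 over a prime field}

We use the determinant of St\"ohr and Voloch \cite{SV}. They work with linear series defined over the ground field. This hypothesis can be dropped, which makes the Brill--Noether existence theorem available on every curve.

\begin{theo}\label{T1}
Let $p$ be prime and $k\ge2$, and suppose that $e=g+k-1-\lfloor g/k\rfloor$ is less than $p$. Then
\begin{equation}\label{BN}
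N_p(g)\le\frac{(p+k-1)\,e}{k-1}+(k-2)(g-1).
\end{equation}
Consequently, for every prime $p$ and every $g$,
$$\boxed{N_p(g)\le p+1+(2\sqrt p-1)\,g+\sqrt p+1.}$$
\end{theo}

\begin{proof}
Let $X$ be a curve of genus $g$ over $\FF_p$. We work over $\overline\FF_p$, and $F$ is the $\overline\FF_p$-linear Frobenius endomorphism of $X$. Over an algebraically closed field, a curve has a line bundle $L$ of degree $e$ with $h^0(L)\ge k$ as soon as $k(g-e+k-1)\le g$ \cite{KL}. This holds here. Let $s=(s_0,\dots,s_{k-1})$ be independent sections of $L$, viewed as functions of a local parameter $t$ by a local trivialization.

At any point, the orders of vanishing of the non-zero combinations of the $s_i$ are $k$ integers in $[0,e]$. They are distinct modulo $p$, so their Vandermonde determinant is non-zero. Up to a non-zero factor, it is the leading coefficient of the Wronskian. Hence $s,s',\dots,s^{(k-1)}$ are independent over the function field.

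The determinant $D=\det(s\circ F,s,s',\dots,s^{(k-2)})$ is a global section of $F^*L\otimes L^{k-1}\otimes\omega_X^{(k-1)(k-2)/2}$, a bundle of degree $(p+k-1)e+(k-1)(k-2)(g-1)$. If $D=0$, then $s\circ F=\sum_{l\le i}h_ls^{(l)}$ with $i\le k-2$ and $h_i\ne0$. As $(s\circ F)'=0$, differentiation gives a non-trivial relation between $s,\dots,s^{(i+1)}$. So $D\ne0$.

At a rational point, choose the basis so that $s_i=O(t^i)$. Then $s_i\circ F=O(t^{pi})$. A term of $D$ containing $s_i\circ F$ vanishes to order at least $pi+\binom k2-i-\binom{k-1}2\ge k-1$. This proves \eqref{BN}.

If $v$ is the remainder of $g$ modulo $k$, the right side of \eqref{BN} equals
$$p+1+\Bigl(k+\frac{p-1}k-1\Bigr)g+\frac{v\,(p+k-1)}{k(k-1)}.$$
Take $k=\lceil\sqrt p\,\rceil$. Then $k+(p-1)/k\le2\sqrt p$ and the last term is at most $\sqrt p+1$. So the second claim holds when $e<p$. It follows from Weil's bound when $g\le\sqrt p+1$, and from Ihara's when $g\ge(p+\sqrt p)/2$. Between these values, either $p\ge11$ and $e<g+\sqrt p<p$, or $(p,g,e)=(7,4,5)$.
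\end{proof}

\subsection{Order 2}

The bound of \cite{HMP} corresponds to $x_j$ which take two consecutive integer values. Serre showed that this is impossible for a Jacobian, because the theta divisor is irreducible \cite{Se}. We show that a Jacobian cannot even come close. The tool is a lemma of Debarre and Fahlaoui \cite{DF}, of which we give a proof valid in every characteristic. Endomorphisms of Jacobians with small trace were also studied by Kani \cite{Ka}.

\begin{lem}\label{LDF}
Let $X$ be a curve of genus $g$ over an algebraically closed field, and let $d<g$. If a translate $Z\subset\operatorname{Pic}^dX$ of an abelian subvariety consists of effective classes, then $2\dim Z\le d$.
\end{lem}

\begin{proof}
Let $a=\dim Z$. If all classes in $Z$ have $h^0\ge2$, we subtract a point of $X$ and lower $d$. So we may assume that $h^0=1$ on a dense open subset $Z^\circ$. Over the classes with $h^0=1$, the Abel--Jacobi map from $\operatorname{Sym}^dX$ is an isomorphism onto its image, whose tangent space at $[D]$ is the annihilator of $H^0(\omega_X(-D))$. For $[D]\in Z^\circ$, the space $H^0(\omega_X(-D))$ therefore lies in the annihilator $\Omega\subset H^0(\omega_X)$ of the tangent space of $Z$. The space $\Omega$ does not depend on $D$, and has dimension $g-a$.

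Consider the pairs $(D,E)$, where $D$ is effective with $[D]\in Z^\circ$ and $E\ge D$ is canonical. As $h^0(\omega_X(-D))=g-d\ge1$, they form a variety of dimension $a+g-d-1$. The map $(D,E)\mapsto E\in\mathbb P(\Omega)$ has finite fibres. Hence $a+g-d-1\le g-a-1$.
\end{proof}

\begin{prop}\label{Psq}
For the Jacobian of a curve $X$ of genus $g$ over $\FF_q$ and every $a\in\ZZ$,
$$\max\Bigl(\sum_j(x_j+a)^2,\ \sum_j(x_j+a+1)^2\Bigr)\ge g .$$
\end{prop}

\begin{proof}
For one of $b=a$ and $b=a+1$, at least $g/2$ of the numbers $x_j+b$ are non-zero. Let $\varphi=F+V+b$, where $F$ and $V$ are the Frobenius and Verschiebung of $\Jac X$. This endomorphism is fixed by the Rosati involution, and its eigenvalues are the $x_j+b$, each counted twice. Its image has dimension at least $g/2$.

Pull back a general translate $t_z^*\Theta$ of the theta divisor by $X\to\Jac X\xrightarrow{\varphi}\Jac X$. We get an effective divisor of degree $d=\frac12\operatorname{Tr}\varphi^2=\sum_j(x_j+b)^2$. Its class is a constant plus $\pm\varphi(z)$. Effective classes form a closed set, so they contain a translate of the image of $\varphi$. If $d<g$, Lemma~\ref{LDF} gives $g\le d$, which is absurd.
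\end{proof}

\begin{theo}\label{T2}
For all $q$ and $g$, with $\alpha$ as in \eqref{alpha},
$$\boxed{N_q(g)\le q+1+\alpha g-g\,\min\left(\frac{1-\{\alpha\}^2}{2\lfloor\alpha\rfloor+1},\ \frac{\{\alpha\}(2-\{\alpha\})}{2\lfloor\alpha\rfloor+3}\right).}$$
\end{theo}

\begin{proof}
Let $T=\sharp X(\FF_q)-q-1=-\sum x_j$. Ihara's constraint $\sharp X(\FF_{q^2})\ge\sharp X(\FF_q)$ reads $\sum x_j^2\le g(\alpha^2+\alpha)-T$. By Proposition~\ref{Psq}, for $a=\lfloor\alpha\rfloor$ or $a=\lfloor\alpha\rfloor+1$ we have
$$g\le\sum_j(x_j+a)^2\le g(\alpha^2+\alpha+a^2)-(2a+1)T .$$
That is, $T\le\alpha g-g\bigl(1-(\alpha-a)^2\bigr)/(2a+1)$.
\end{proof}

\begin{rk}
For $\alpha\notin\ZZ$, the ratio of this gain to \eqref{hmp} exceeds $2-2/(2\lfloor\alpha\rfloor+3)$. At half-integers it is $3-3/(2\lfloor\alpha\rfloor+3)$. Both gains vanish when $\alpha\in\ZZ$.
\end{rk}

The table compares Theorems~\ref{T1} and~\ref{T2} with the earlier closed formulae. The entries $617$ and $735$ were new records in \cite{HMP}.
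$$\begin{array}{|rr|r|r|rl|}\hline
q&g&\min(\text{Serre, Ihara})&\text{\cite{HMP}}&\text{new}&\\\hline
13&6&54&54&50&\text{Theorem \ref{T1}},\ k=3\\
37&18&248&248&236&\text{Theorem \ref{T1}},\ k=6\\
97&50&1048&1048&1028&\text{Theorem \ref{T1}},\ k=10\\
49&49&618&617&616&\text{Theorem \ref{T2}}\\
61&50&736&735&734&\text{Theorem \ref{T2}}\\
1024&4096&195585&195574&195553&\text{Theorem \ref{T2}}\\\hline
\end{array}$$

\subsection{Order 3}

The third order bound is $\W_q(g)$ for $g_3<g\le g_4$, that is for $m=4$. Here $g_3=\sqrt q\,(q-1)/\sqrt2$ and $g_4\asymp q^2$.

\begin{theo}\label{T3}
There are absolute constants $c,C>0$ with the following property. Let $Cq^{3/2}\le g\le g_4$. Suppose that $q$ is not a square, or that $\dist(\xi_1,\ZZ)\ge q^{-1/2}$. Then
$$N_q(g)\le M_q(g)\le\W_q(g)-c\,g/q^{3/2}.$$
\end{theo}

\begin{proof}
Implied constants are absolute. We have $m=4$ and $\theta_2=\pi$. From $(r-1)(g-1)\le N\le r^5+1$ we get $r\gg C$ and $u\ll1/C$. So, as $C\to\infty$, we have $\theta_0\to\pi/5$, $\theta_1\to3\pi/5$ and
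$$w:=\frac{\mu(\{-1\})}{2g}\longrightarrow\frac{1+\cos(\pi/5)}{5\cos(\pi/5)}=\frac1{\sqrt5}.$$

Let $A$ be admissible. We may assume that $\Delta\le g/q^{3/2}$. Put $y_j=x_j+2r$ and $b=\xi_1+2r\simeq1.38\,r$, and let $\eta_j=y_j(y_j-b)^2/r^3$. By \eqref{Psi}, $f(\vartheta_j)=a_0^2\eta_j$, so Lemma~\ref{Ldef} gives $r\sum\eta_j\ll\Delta$. It suffices to prove that $\sum\eta_j\gg g/q^2$.

Call $y_j$ \emph{small} if $y_j<b/2$. Then $y_j\ll r\eta_j$ for small roots, and $|y_j-b|\ll r\sqrt{\eta_j}$ for the others. Since $\sum y_j=(1-w)bg+\Delta$ and $\sum\eta_j\ll g/q^2$, the proportion of small roots is $w+O(1/q)$. For large $C$ it lies between $2/5$ and $1/2$.

Take an irreducible factor of the real Weil polynomial, of degree $n$, with $a$ small roots and $a'$ others. Let $\eta$ be the mean of $\eta_j$ over its roots. Apply the inequality of the means to the differences of small roots, and to the differences of the other roots. The discriminant is a non-zero integer, so
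$$1\le(C'r)^{n(n-1)}\,\eta^{\,E},\qquad E=a(a-1)+\tfrac12a'(a'-1),$$
with $C'$ absolute. Now $4E-n(n-1)=(a'-a)(a'-a-1)+2a(a-2)$. Hence $\eta\gg q^{-2}$, unless $(a,a')$ is $(0,1)$, $(1,0)$, $(1,1)$ or $(1,2)$.

Let $q$ be a non-square, and consider the types $(1,0)$ and $(1,1)$. Either the factor is $x^2-4q$ and $\eta\gg1$, or the norm of $4q-x_j^2=y_j(4r-y_j)$ gives $1\ll q^2\eta$. In the two remaining types at most a third of the roots are small. So at least $2g/5-g/3$ roots belong to factors with $\eta\gg q^{-2}$.

Let $q$ be a square. In type $(0,1)$ we have $\eta\gg q^{-2}$ by the hypothesis on $\xi_1$. In the three other types, the norm of $y_j$ gives $1\ll r^3\eta$ unless the factor is $x+2r$. That factor accounts for at most $g/2$ roots.
\end{proof}

\section{Bounds of high order}\label{s3}

In this section $q$ is fixed and $g\to\infty$. By \eqref{oest}, $N\sim(r-1)g$, so that $g\asymp r^m$.

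\subsection{The field with two elements}

It is known that Oesterl\'e's optimality theorem does not extend to $q=2$ \cite[Chapter VI]{Se}. We show that the loss is nearly linear in $g$.

\begin{theo}\label{T4}
There is $c>0$ such that, if $g$ is large and $1.04\le2^{-m/2}(\W_2(g)-1)\le1.25$ for an integer $m$, then
$$N_2(g)\le M_2(g)\le\W_2(g)-c\,g/\log^3g .$$
These genera have logarithmic density $\log(1.25/1.04)/\log\sqrt2>1/2$.
\end{theo}

\begin{proof}
The hypothesis gives $1/5\le u\le4/5$. As $k_0\to3+2\sqrt2$, we have
$$e_2=\tfrac32u+(1-u^2)\Bigl(\tfrac1{\sqrt2}-(3+2\sqrt2)u\Bigr)+o(1).$$
The main term is convex on $[1/5,4/5]$ and less than $-0.14$ at both ends. So $e_2\le-1/8$. The function
$$\Lambda(t)=(t-u+u^2t^{-1})\,\Pi(t)=t^{m+2}+u^3t^{m-1}+ut^2+(1-u^2)(t-u)+u^2t^{-1}$$
vanishes on the support of $\mu$, and its non-constant terms have non-negative coefficients. Let $A$ be admissible. Since $N_n(A)\ge N-\Delta$, Lemma~\ref{Lmu} gives
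$$\int\Lambda\,d\nu_A=\int\Lambda\,d(\nu_A-\mu)\le-N/8+5\Delta .$$
On the other hand $|\Lambda|\le12m|\Psi|$ on the circle, by \eqref{Psi}. By Cauchy--Schwarz and Lemma~\ref{Ldef}, the integral is $O(m^{3/2}\sqrt{g\Delta})$. Hence $\Delta\gg g/m^3$.
\end{proof}

\subsection{The optimal exponent: statement and general features}

``Almost all $g$'' means all $g$ in a set of natural density $1$.

\begin{theo}\label{T5}
Let $q\ge3$ and $\gamma>0$, and let $\kappa_q$ be given by \eqref{kappa}. For almost all $g$,
$$\boxed{\W_q(g)-g^{\kappa_q+\gamma}\le M_q(g)\le\W_q(g)-g^{\kappa_q-\gamma}.}$$
\end{theo}

The proof takes the rest of the section. The genera with $u\notin[u_0,1-u_0]$ have upper density $O(u_0)$. So we fix $u_0>0$ and assume that $u\in[u_0,1-u_0]$, and for each $m$ we may discard $o(r^m)$ genera. Implied constants depend on $q$ and on the fixed parameters.

Let $d=\lfloor(m-1)/2\rfloor$, and call $\xi_1,\dots,\xi_d$ the \emph{nodes}. We have $\Phi'=m+O(1)$ and $\theta_i=2\pi i/m+O(1/m)$. The nodes and the points $\pm2r$ are at mutual distances $\gg m^{-2}$. From $d\theta_i/du=2\sin\theta_i/\bigl(|1+ue^{i\theta_i}|^2\Phi'(\theta_i)\bigr)$ and \eqref{oest} we get
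\begin{equation}\label{speed}
m^{-3}\ll-\frac{d\xi_i}{du}\ll m^{-1}\quad(1\le i\le d),\qquad-\frac{dg}{du}\asymp r^m .
\end{equation}
Let
$$\rho(\theta)=\frac{K(0)-K(\theta)}{K(0)-1}=1-(r-1)\sum_{n\ge1}r^{-n}\cos n\theta,\qquad0\le\rho<2 .$$
For $1\le i\le d$, the weight $w_i=\mu(\{e^{\pm i\theta_i}\})/2g$ satisfies $w_i=\frac2m(\rho(\theta_i)+o(1))$ and $w_i\gg m^{-3}$. The remaining weight $w_\pi=\mu(\{-1\})/2g$ is $0$ for odd $m$, and $\frac1m(\rho(\pi)+o(1))$ for even $m$.

For a measure $\lambda$ on $\mathbb C$ we write $U_\lambda(z)=\int\log|z-x|\,d\lambda(x)$ and $I(\lambda)=\int U_\lambda\,d\lambda$. We also write $\rho$ for the image of $\rho(\theta)d\theta/\pi$ under $\theta\mapsto2r\cos\theta$. The expansion
$$\log|2r\cos\theta-2r\cos\theta'|=\log r-\sum_{n\ge1}\frac2n\cos n\theta\cos n\theta'$$
gives
\begin{equation}\label{Urho}
U_\rho(2r\cos\theta)=\log r-(r-1)\log|1-e^{i\theta}/r|\ge\log r-(r-1)/r>0 .
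\end{equation}
By the minimum principle, $U_\rho(z)\gg1+\log^+|z|$ on $\mathbb C$. We also find
$$I(\rho)=\log r+\frac{(r-1)^2}2\log\Bigl(1-\frac1q\Bigr),\qquad\rho_2:=\int_0^\pi\rho^2\,\frac{d\theta}\pi=\frac{3r+1}{2r+2}.$$
Put
$$\tau_*=I(\rho)/\rho_2\in(0,\log r),\qquad\eps_t=e^{-tm/2}.$$
Then $\kappa_q=1-\tau_*/\log r$ and $g\eps_t^2\asymp g^{1-t/\log r}$.

\subsection{The upper bound}

We compare two abelian varieties of nearby dimensions through a resultant. The upper bound of Theorem~\ref{T5} follows from the next statement, on letting $\tau$ tend to $\tau_*$.

\begin{prop}
Let $\tau_*<\tau<\log r$. For given $m$, only $o(r^m)$ genera $g$ carry an admissible $A$ with $\Delta\le g\eps_\tau^2$.
\end{prop}

\begin{proof}
Fix $\tau_*<\tau_1<\tau_2<\tau_3<\tau$, and let $A$ be such a variety. By \eqref{Psi},
$$|\Psi(e^{i\theta})|=\frac{a_0\,|1+ue^{i\theta}|\,|1+e^{i\Phi(\theta)}|}{2\,|\cos\theta-\cos\theta_0|}.$$
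As $\Phi'\ge m$ and $a_0\ge1/m$, this gives $f(\theta)\gg\min_{i\ge1}|\theta-\theta_i|^2$. By Lemma~\ref{Ldef}, all but a proportion $O(e^{-cm})$ of the $\vartheta_j$ lie within $\eps_{\tau_3}$ of some $\theta_i$ with $i\ge1$, for some $c>0$. Those near $\theta_i$ form the \emph{cluster} $i$.

Lemma~\ref{Ldef} also gives $\int t^nd(\nu_A-\mu)\ll m^3\Delta$ for $n<m$. For $1\le i\le d$, the function $f(\theta)/(\cos\theta-\cos\theta_i)^2$ is a cosine polynomial of degree less than $m$. It is bounded by $m^{O(1)}$, by Markov's inequality for polynomials. It is $\gg1$ at $\theta_i$, and it vanishes on the rest of the support of $\mu$. Integrating it against $\nu_A-\mu$, we see that the cluster $i$ contains a proportion $w_i+O(m^{O(1)}e^{-cm})$ of the roots, after decreasing $c$ if necessary. In particular the distribution of the $x_j$ tends to $\rho$.

Suppose that, for arbitrarily large $m$, there are two such varieties $A,A'$, of dimensions $g,g'$, with $\eps_{\tau_2}\le|u-u'|\le\eps_{\tau_1}$. The product of the non-zero differences $x_j-x'_l$ is a non-zero rational integer, so
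$$0\le\frac1{gg'}\sum_{x_j\ne x'_l}\log|x_j-x'_l| .$$
By \eqref{speed}, roots of $A$ and $A'$ in clusters of the same index $i\le d$ are distinct, and are at distance $O(\eps_{\tau_1})$. These pairs form a proportion $\frac2m(\rho_2+o(1))$ of all pairs, so they contribute at most $-\tau_1\rho_2+o(1)$. The pairs with $x_j=x_l'$ form a proportion $o(1)$. For any fixed $Y$, the other pairs thus contribute at most $\iint\max(\log|x-x'|,-Y)\,d\rho\,d\rho+o(1)$. Letting $m$ and then $Y$ tend to infinity gives $I(\rho)\ge\tau_1\rho_2$, which is false.

So in each interval of length $\eps_{\tau_1}$, the values of $u$ concerned lie in a subinterval of length $\eps_{\tau_2}$. By \eqref{speed}, they come from $O(r^m\eps_{\tau_2}/\eps_{\tau_1})$ genera in all.
\end{proof}

\subsection{Integer polynomials near the nodes}

We now fix $\tau\in(0,\tau_*)$, and look for integer polynomials whose roots lie within $\eps_\tau$ of the nodes. Smith \cite{Sm} showed that, for a fixed measure $\lambda$, the inequalities $\int\log|Q|\,d\lambda\ge0$ for $Q\in\ZZ[x]$ are essentially the only obstruction. We first prove these inequalities for almost all $g$.

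Let $v_i=\frac2m(\rho(\theta_i)+o(1))$ be any weights, and let $t$ stay in a compact subset of $(0,\infty)$. Then, uniformly in $z$,
\begin{multline}\label{pot}
\sum_{i=1}^dv_i\log\max(|z-\xi_i|,\eps_t)\\
=U_\rho(z)-\sum_{i=1}^dv_i\log^+\frac{m^{-3}}{\max(|z-\xi_i|,\eps_t)}+o(1+\log^+|z|).
\end{multline}
At most one term of the last sum is non-zero. To prove \eqref{pot}, we must compare $\sum v_i\log\max(|z-\xi_i|,m^{-3})$ with $U_\rho$. With a fixed $s>0$ in place of $m^{-3}$, weak convergence applies. The nodes within $s'$ of $z$ have weight $O(\sqrt{s'}+1/m)$, so passing from $s$ to $m^{-3}$ costs $O(\sqrt s+m^{-1}\log m)$. We then let $s\to0$. The same formula holds with the density $1$ in place of $\rho$, and the limit potential is then at least $\log r$ everywhere.

Let $\bar w_i$, $1\le i\le d$, be proportional to $\rho(2\pi i/m)$, with sum $1$. Let $\lambda_{u,t}$ be the measure which spreads the mass $\bar w_i$ uniformly on the circle $|z-\xi_i(u)|=\eps_t$. Its potential is given by \eqref{pot}, whence
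\begin{equation}\label{energy}
I(\lambda_{u,t})=I(\rho)-t\rho_2+o(1).
\end{equation}
For $Q\ne0$ with leading coefficient $\lc Q$ and roots $\beta$, put $H(Q)=\log|\lc Q|+\sum_\beta(1+\log^+|\beta|)$.

\begin{prop}\label{Pnef}
There is $\delta>0$ such that, for given $m$ and all but $o(r^m)$ genera, every non-zero $Q\in\ZZ[x]$ satisfies $\int\log|Q|\,d\lambda_{u,\tau}\ge\delta H(Q)$.
\end{prop}

\begin{proof}
Write $J(Q;u,t)=\int\log|Q|\,d\lambda_{u,t}=\log|\lc Q|+\sum_\beta U_{\lambda_{u,t}}(\beta)$. Both $J$ and $H$ are additive in $Q$, so we only consider irreducible non-constant $Q$, up to sign. By \eqref{Urho} and \eqref{pot}, for small enough $t_0>0$ and $\delta>0$ we have $J(Q;u,t_0)\ge4\delta H(Q)$ for all $Q$. For $t_0\le t\le t'\le\tau$, two properties follow from the left side of \eqref{pot}.
\begin{itemize}
\item[(i)] $J(Q;u,t)-J(Q;u,t')$ is at most $2(t'-t)$ times the number of roots of $Q$ within $\eps_t$ of a node.
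\item[(ii)] Moving $z$ or $u$ by at most $\eps_t$ changes $U_{\lambda_{u,t}}(z)$ by $o(1)$.
\end{itemize}

\emph{Step 1. If $\delta$ is small, then for given $u$ and $t\in[t_0,\tau]$, only $O(m)$ polynomials satisfy $J(Q;u,t)<5\delta H(Q)$.}

Let $Q_1,\dots,Q_L$ be such polynomials, and let $\lambda=\lambda_{u,t}$. Let $\nu_l$ be the sum of the uniform probability measures on the circles of radius $\eps_t$ around the roots of $Q_l$. Put
$$\nu=\frac1L\sum_l\frac{\nu_l}{H(Q_l)},\qquad h=\frac1L\sum_l\frac{\log|\lc Q_l|}{H(Q_l)},\qquad a=\nu(\mathbb C).$$
Then $h+a+\int\log^+|z|\,d\nu=1+o(1)$, and $h+\int U_\lambda\,d\nu\le6\delta$ by (ii). Since $U_\lambda\ge\log^+|z|-O(1)$, we get $a\gg1$, uniformly in $\delta\le1/12$.

For $l\ne l'$ we have $|\operatorname{Res}(Q_l,Q_{l'})|\ge1$, and spreading the roots on circles does not decrease their mutual energy. Also $I(\nu_l)\ge(\deg Q_l)^2\log\eps_t$. Summing over all pairs $(l,l')$ gives $2ah+I(\nu)\ge-tm/2L$. On the other hand $I(\nu-a\lambda)\le0$, as this signed measure has mass zero. Hence
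$$-\frac{tm}{2L}\le2a\Bigl(h+\int U_\lambda\,d\nu\Bigr)-a^2I(\lambda)\le12a\delta-a^2I(\lambda).$$
By \eqref{energy}, $I(\lambda)\gg1$. For small $\delta$ this forces $L\ll m$.

\emph{Step 2. The set $\mathcal E$ of $u$ for which some $Q$ has $J(Q;u,\tau)<2\delta H(Q)$ has measure $o(1)$.}

Divide $[t_0,\tau]$ by points $t_k$ with a constant step $s\le\delta/4$. For such $u$ and $Q$, let $k\ge1$ be the first index with $J(Q;u,t_k)<4\delta H(Q)$. By (i), $t_k<\tau$ and $J(Q;u,t_{k+1})\ge3\delta H(Q)$. By (i) again, a proportion at least $\delta/2\tau$ of the roots of $Q$ lie within $\eps_{t_{k+1}}$ of a node.

Fix $k$, and an interval of values of $u$ of length $\eps_{t_k}$. By (ii) and Step 1, only $O(m)$ polynomials $Q$ arise from this interval and this $k$. By \eqref{speed}, a given complex number lies within $\eps_{t_{k+1}}$ of a node for a set of $u$ of measure $O(m^4\eps_{t_{k+1}})$. Averaging over its roots, we see that each $Q$ accounts for a measure $O(m^4\eps_{t_{k+1}})$. Summing over the intervals and over $k$ gives $O(m^5e^{-sm/2})$.

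Finally, if the proposition fails for $g$, then by (ii) all parameters within $r^{-m}$ of $u(g)$ lie in $\mathcal E$. By \eqref{speed}, this happens for $o(r^m)$ genera.
\end{proof}

Smith's theorem does not apply as it stands, because our measure varies with the degree and every root has to be located. The next lemma supplies the version we need. Its use of successive minima and of squarefree polynomials is taken from \cite[Section 3]{Sm}.

We use H\aa stad's transference theorem \cite{Ha}: if $v$ lies in the span of a Euclidean lattice $L$ of rank at most $n$, and $v\notin L$, then some $\ell$ in the dual lattice has $\ell(v)\notin\ZZ$ and $\|\ell\|\dist(v,L)\le n^{O(1)}$. In particular, the successive minima of $L$ are at most $n^{O(1)}$ divided by the first minimum of its dual.

\begin{lem}\label{Lround}
Fix $\delta>0$ and a prime $p$, and let $n$ be large. Let $\alpha_1,\dots,\alpha_n\in[-2r,2r]$ be at mutual distances at least $n^{-4}$, and put $P_0=\prod(x-\alpha_j)$ and $s=n^{-6}$. Let $\lambda$ be the uniform probability measure on the union of the circles $|z-\alpha_j|=s$. Suppose that
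\begin{itemize}
\item[(a)] $I(\lambda)\ge\delta$, and $\int\log|Q|\,d\lambda\ge\delta\deg Q$ for all non-zero $Q\in\ZZ[x]$;
\item[(b)] $\max_j|R(\alpha_j)|\ge e^{\delta\deg R}$ for all monic $R\in\mathbb R[x]$ of degree at most $n^{2/3}$;
\item[(c)] the coefficient of $x^{n-i}$ in $P_0$ is an integer for $i\le\log^2n$.
\end{itemize}
Then some monic $P\in\ZZ[x]$ of degree $n$, with $p\nmid P(0)$, has a root in each interval $(\alpha_j-s,\alpha_j+s)$.
\end{lem}

\begin{proof}
For $\deg Q<n$, put $\|Q\|=\max_j|Q(\alpha_j)/P_0'(\alpha_j)|$. This norm is Euclidean up to a factor $\sqrt n$. Let $L_k$ be the lattice of integer polynomials of degree less than $k$, and let $I=I(\lambda)$.

We have $nU_\lambda(z)=\sum_j\log\max(|z-\alpha_j|,s)$, which equals $\log|P_0'(\alpha_j)|+O(\log n)$ for $|z-\alpha_j|\le2s$. Lagrange interpolation gives the first of the bounds
\begin{equation}\label{div}
|Q(z)|\le n^{O(1)}\|Q\|\,e^{nU_\lambda(z)},\qquad\|Q/(x-\beta)\|\le n^{O(1)}\|Q\|\quad\text{if }Q(\beta)=0 .
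\end{equation}
For the second, evaluate directly at $\alpha_j$ if $|\beta-\alpha_j|\ge s$, and otherwise use the maximum principle on $|z-\alpha_j|\le2s$.

We record one more fact.
\begin{quote}
$(*)$ Let $G,S\in\ZZ[x]$ with $\deg GS<n$ and $S$ squarefree of degree $k-1$. A non-zero linear form $\ell:GL_k\to\ZZ$ has norm at least $n^{-O(1)}/\|GS\|$.
\end{quote}
Indeed, let $\beta$ run over the roots of $S$. By Gauss's lemma, $\ell(GS)$ and the $\ell(GS/(x-\beta))$ form a Galois-stable set of algebraic integers. They are not all zero, since these polynomials span $GL_k\otimes\mathbb C$. So one has modulus at least $1$, and \eqref{div} gives $(*)$.

\emph{Step 1. A small squarefree polynomial of large degree.} In the coordinates $Q(\alpha_j)/P_0'(\alpha_j)$, the lattice $L_n$ has covolume $\prod_j|P_0'(\alpha_j)|^{-1/2}$. By Minkowski's second theorem, its successive minima $\varrho_i$ satisfy
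\begin{equation}\label{mink}
\sum_{i\le n}\log\varrho_i\le-n^2I/2+O(n\log n).
\end{equation}
Let $\varrho_1,\dots,\varrho_h$ be the minima which are at most $e^{-\sqrt n}$, so that $h\ge1$. Write independent vectors realizing them as $GS_1,\dots,GS_h$, where $G$ is their primitive greatest common divisor. Let $k-1=\max\deg S_i$, so that $k\ge h$. The $S_i$ have no common root, so a general combination of them is squarefree of degree $k-1$. This is the non-vanishing of a polynomial of degree less than $2n$ in the coefficients. It therefore holds for some $S=\sum b_iS_i$ with integers $0\le b_i\le2n$.

By $(*)$ and transference, all the minima $\varrho'_i$ of $GL_k$ are at most $n^{O(1)}e^{-\sqrt n}$. Moreover $\varrho_i'\le\varrho_i$ for $i\le h$. Therefore
\begin{equation}\label{compare}
\sum_{i\le k}\log\varrho_i'\le\sum_{i\le n}\log\varrho_i+(n-k)\sqrt n+O(n\log n).
\end{equation}
Let $T_1,\dots,T_k$ realize the $\varrho_i'$. Then $\det(T_i(z_j))$ is a non-zero integer multiple of $\prod_jG(z_j)\prod_{i<j}(z_j-z_i)$. Bound it by \eqref{div}, take logarithms and integrate against $\lambda^{\otimes k}$. By (a),
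$$k\delta\deg G+k^2I/2\le\sum_{i\le k}\log\varrho_i'+knI+O(n\log n).$$
With \eqref{mink} and \eqref{compare}, this gives
$$k\delta\deg G+(n-k)^2I/2\le(n-k)\sqrt n+O(n\log n).$$
So $n-k\ll\sqrt{n\log n}$ and $\deg G\ll\log n$. Removing the roots of $G$ one at a time by \eqref{div}, we get $\|S\|\le e^{-\sqrt n/2}$.

\emph{Step 2. Rounding.} Fix a large constant $Y$, and let $\ell:L_n\to\ZZ$ be a non-zero linear form of norm at most $n^Y$. By $(*)$ with $G=1$, it vanishes on $L_k$. Write $\ell(Q)=\sum_jR(\alpha_j)Q(\alpha_j)/P_0'(\alpha_j)$ with $\deg R<n$. Then
$$\|\ell\|=\sum_j|R(\alpha_j)|,\qquad\frac{R(z)}{P_0(z)}=\sum_{i<n}\ell(x^i)z^{-i-1}+O(z^{-n-1}).$$
So $\deg R<n-k$ and $\lc R$ is a non-zero integer. By (b), $\deg R\ll\log n$. Hence $\ell$ vanishes on all polynomials of degree less than $n-\log^2n$.

By (c), $P_0=P_1+1+pv$ with $P_1\in x\ZZ[x]$ monic and $v$ real of degree less than $n-\log^2n$. By transference, some $Q\in L_n$ has $\|Q-v\|\le n^{O(1)-Y}$. Put $P=P_1+1+pQ$. If $Y$ is large, then $P/P_0=1+\sum_j\zeta_j/(x-\alpha_j)$ with $|\zeta_j|\le n^{-8}$. So $P$ has the sign of $P_0$ at every point $\alpha_j\pm s$.
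\end{proof}

\subsection{The lower bound}

The next statement completes the proof of Theorem~\ref{T5}, on letting $\tau$ tend to $\tau_*$.

\begin{prop}
Let $q\ge3$ and $0<\tau<\tau_*$. If $g$ is large and satisfies the conclusion of Proposition~\ref{Pnef}, then some admissible $A$ of dimension $g$ has defect $O(m^7g\eps_\tau^2)$.
\end{prop}

\begin{proof}
Put $\eps=\eps_\tau$ and $\eta=m^7\eps^2$. Note that $g\eps^2$ grows like a positive power of $g$. Let $Z_l=c\sum_{e\mid l}r^e/e^2$, where $c>0$ is so small that $\sum_lr^{-l}Z_l\le1/4$. Then
$$\omega=\Bigl(1-2\sum_{l\ge1}r^{-l}Z_l\cos l\theta\Bigr)\frac{d\theta}\pi$$
is a probability measure on $[0,\pi]$. A small share of roots distributed according to $\omega$ will create places of every degree, and these will absorb the errors.

\emph{Step 1. Choice of $g$ real points.} Let $D=\lceil\log^2g\rceil+1$. We take four families.
\begin{enumerate}
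\item For $1\le i\le d$, we take $\lfloor(1-\eta)gw_i\rfloor$ equally spaced points from $\xi_i-\eps$ to $\xi_i+\eps$. They form the cluster $i$.
\item We take $\lfloor(1-\eta)gw_\pi\rfloor$ points. They are all equal to $-2r$ if $q$ is a square, and are equally spaced in $(-2r,-2r+\eps^2]$ otherwise.
\item We take $\eta g+O(m^2)$ points $2r\cos\theta$, with $\theta$ at the quantiles of $\omega$, so as to reach $g-D$ points. We move each by at most $1/g$, so that it is at distance at least $g^{-3}$ from $\pm2r$ and from all the other points.
\item We take the roots of the polynomial $T$ of degree $D$ defined below.
\end{enumerate}
Let $\alpha_1,\dots,\alpha_n$ be these points, leaving out the second family if $q$ is a square. Thus $n\sim g$.

We build $T$ by Robinson's method \cite{Ro}. Let $C_j$ be the monic polynomial with $C_j(2r\cos\theta)=2r^j\cos j\theta$, and put
$$T=C_D+\sum_{j=1}^{D-1}b_jC_{D-j}+b,\qquad|b_j|\le\tfrac12,\quad|b|\le r^D/10 .$$
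Choose $b_1,\dots,b_{D-1}$ in turn so that condition (c) of Lemma~\ref{Lround} holds. Then choose $b$ so that $|T|\ge r^D/20g$ on the first three families; this excludes at most half of its range. Since $q\ge3$, we have $|T-C_D|\le\frac32r^D$ on $[-2r,2r]$. So $T$ alternates in sign at the $D+1$ extremal points of $C_D$, with modulus at least $r^D/2$. Also $|T'|\ll D^2r^D$ on the interval, by Markov's inequality. Hence $T$ has $D$ roots in the interval, and the $\alpha_j$ are at distance at least $g^{-3}$ from each other and from $\pm2r$.

\emph{Step 2. Conditions (a) and (b).} Let $s$ and $\lambda$ be as in Lemma~\ref{Lround}. The mean of $\log\max(|z-\alpha|,s)$ over the cluster $i$ is
$$\log\max(|z-\xi_i|,\eps)+O\bigl(\min(1,\eps/|z-\xi_i|)\bigr).$$
The last two families have weight $O(\eta)=o(1/\log g)$. So \eqref{pot} gives
$$U_\lambda(z)=U_{\lambda_{u,\tau}}(z)+w\log\max(|z+2r|,\eps^2)+o(1+\log^+|z|),$$
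where $w=0$ if $q$ is a square, and $w=w_\pi=O(1/m)$ otherwise. In particular $I(\lambda)=I(\rho)-\tau\rho_2+o(1)\gg1$.

If $w=0$, condition (a) now follows from Proposition~\ref{Pnef}. Otherwise $q$ is not a square. If $Q$ is prime to $x^2-4q$, then $|Q(-2r)Q(2r)|\ge1$, so $\log|Q(-2r)|\ge-O(H(Q))$. The extra term then costs only $O(H(Q)/m)$. For $Q=x^2-4q$ the integral is $U_\rho(2r)+U_\rho(-2r)-\tau\rho(\pi)+o(1)$. This is $\gg1$, because \eqref{Urho} gives $U_\rho(2r)+U_\rho(-2r)>2\log r>\tau\rho(\pi)$. So (a) holds, with a smaller $\delta$.

For (b), give each cluster the weight $1/d$, shared equally among its points. By \eqref{pot} for the density $1$, and since $\tau<\log r$, the weighted sum of $\log\max(|z-\alpha|,s)$ is $\gg1+\log^+|z|$. Discard the points within $s$ of a root of $R$. There are at most $n^{2/3}$ of them, of total weight $o(1)$, so the lower bound persists. Summing it over the roots $z$ of $R$, we find that the weighted sum of $\log|R(\alpha)|$ over the remaining points is $\gg\deg R$. This gives (b).

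Apply Lemma~\ref{Lround}, with $p$ the characteristic. The polynomial $P$ has its roots in $(-2r,2r)$ and $p\nmid P(0)$. By Honda--Tate theory \cite{Wa}, it is the real Weil polynomial of an ordinary abelian variety. If $q$ is a square, we restore the second family by multiplying by a power of an elliptic curve of trace $-2r$. We obtain an abelian variety $A$ of dimension $g$.

\emph{Step 3. Admissibility.} Let $l<2m$. As a function of $x=2r\cos\theta$, the function $\cos l\theta$ has first two derivatives $O(m^4)$. Each cluster is symmetric about its node, so
$$\sum_j\cos l\vartheta_j=\frac{1-\eta}2\int t^l\,d\mu-\eta g\,r^{-l}Z_l+O(m^4g\eps^2).$$
That is,
$$N_l(A)=(1-\eta)N_l(\mu)+\eta(q^l+1)+2\eta gZ_l+O(r^lm^4g\eps^2).$$
For $l=1$ this gives the bound on the defect. Now apply M\"obius inversion. The first term contributes non-negatively by Lemma~\ref{Lmu}. So does the second, which counts the points of $\mathbb P^1$. Hence
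$$lB_l(A)\ge r^lg\eps^2\bigl(2c\,m^7/l^2-O(m^4)\bigr)>0 .$$
For $l\ge2m$ we have $lB_l(A)=q^l+O(gr^l)>0$, since $g\ll r^m$. So $A$ is admissible.
\end{proof}

\section{Questions}\label{s4}

\begin{enumerate}
\item Does $N_q(g)\le\W_q(g)-g^{\kappa_q-o(1)}$ hold for all large $g$? Our argument compares two varieties. For a single one, the discriminant gives too little when many eigenvalues have multiplicity of order $g/\log g$.
\item In Ihara's range, is every non-zero sum $\sum_j(x_j+a)^2$ of a Jacobian at least $g$? This would strengthen Theorem~\ref{T2} when $\alpha$ is close to an integer.
\item What is the best bound that the conditions $B_n\ge0$ give for $q=2$?
\item For $q\ge3$, Theorem~\ref{T5} shows that a gain beyond $g^{\kappa_q+o(1)}$ on a set of positive density needs a property which separates Jacobians from admissible abelian varieties. Do Theorem~\ref{T1} and Proposition~\ref{Psq} have analogues in high order?
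\end{enumerate}

\end{document}
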